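\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\St}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fokker--Planck equations with time-dependent waiting times]
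{Fokker--Planck Equations for Continuous Time Random Walk Limits with Time-Dependent Waiting Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The law of a Continuous Time Random Walk limit is known to solve a Fokker--Planck equation if a certain Volterra operator, built from the waiting times, is one-to-one. We show that this hypothesis cannot be dropped in general, and we find how regular in time the waiting times have to be. For arbitrary waiting time laws the threshold is the Osgood condition, and for a variable fractional order it is the modulus $o(1/|\log r|)$. For uncoupled subdiffusion, continuity of the order suffices. In three examples, no closed forward equation exists.
\end{abstract}
\maketitle

\section{Introduction}

A continuous time random walk (CTRW) alternates between random waits and random jumps. Its scaling limit $X_t$ is obtained from a space-time Markov process $(A_r,D_r)$ by reading off the position $A_r$ when the clock $D_r$ passes the level $t$ \citep{MS14}. Although $X_t$ is not Markovian, its law is expected to solve a Fokker--Planck equation (FPE) with memory. For general Feller processes $(A_r,D_r)$ with generator $\A$, \citet[Theorem~5.2]{BS17} obtain this equation in the form
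\begin{equation}\label{eq:FPE}
\A^*(\Psi^*)^{-1}v=-h .
\end{equation}
Here $h$ is the source, $v$ is the law of $X_t$ as a measure on space-time, and $\Psi^*$ is a Volterra operator whose kernel is the tail function of the waiting times. They \emph{assume} that $\Psi^*$ is one-to-one, and verify this for waiting times whose law does not depend on time. Related work falls into three groups:
\begin{itemize}
\item
Waiting times which depend on the position, or which are coupled to the jumps, are treated by \citet{Straka18}, \citet{ST20}, \citet{ASTT} and \citet{BT25}; see also the survey \citep{BT26}.
\item
For a fractional order which depends on position and time, \citet{Kol22} proves that the backward equation is well posed, assuming $C^4$ coefficients and a non-degenerate spatial motion. This builds on \citet{Kol09}.
\item
For power law tails, $\Psi^*$ is an Abel operator of variable order, which \citet{Zheng21} inverts for a $C^1$ order. The uniqueness theorems for the related martingale problems of variable order assume Dini continuity \citep{Bass88,Jin18}.
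\end{itemize}

The aim of this paper is to decide whether the injectivity hypothesis can be removed, and by what it should be replaced. Theorems~\ref{th:main} and~\ref{th:counter} give the following answer.
\begin{itemize}
\item
For arbitrary waiting time laws and arbitrary coupling, \eqref{eq:FPE} holds if the clock has a modulus of continuity $\omega$ in time with $\int_0 dr/\omega(r)=\infty$. For every concave modulus with a finite integral there is a counterexample.
\item
For a fractional order $\beta(x,t)$ and arbitrary coupling, \eqref{eq:FPE} holds if $\beta$ has modulus $o(1/|\log r|)$ in time. No Dini condition is needed. There is a counterexample with modulus $O(1/|\log r|)$.
\item
If jumps and waiting times are uncoupled, \eqref{eq:FPE} holds for every continuous order $\beta(x,t)$, and more generally under a lower bound on the hazard rate of the waiting times. Without such a bound there is an uncoupled counterexample.
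\end{itemize}
None of the positive results restricts the spatial motion beyond the standing assumptions of \citet{BS17}. In the counterexamples two different sources produce the same law, which rules out not only \eqref{eq:FPE} but every closed linear equation for $v$. We do not determine the best constant in front of $1/|\log r|$, and we do not claim that the hazard rate bound is optimal.

\paragraph{Organization of this paper:}
Section~\ref{sec:limits} recalls the setting, and Section~\ref{sec:domain} studies the measures in the domain of $\A^*$. Section~\ref{sec:clock} contains three uniqueness results for Volterra equations, from which the FPE is derived in Section~\ref{sec:forward}. Examples and counterexamples follow in Section~\ref{sec:examples}.

\section{Scaling limits of CTRWs}\label{sec:limits}

We work throughout under the standing assumptions of \citet{BS17}, which are as follows. The process $(A_r,D_r)$ is a Feller process on $\R^{d+1}$ with semigroup $\T_r$, and $D_r$ is strictly increasing and unbounded. The domain of the generator contains $C_0^2(\R^{d+1})$, where it acts by
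\begin{multline}\label{eq:gen}
\A f(x,s)=b^i\partial_{x_i}f+\gamma\,\partial_sf+\tfrac12a^{ij}\partial_{x_i}\partial_{x_j}f\\
+\int\big[f(x+z,s+w)-f(x,s)-z^i\1_{\{|z|<1\}}\partial_{x_i}f(x,s)\big]K(x,s;dz,dw).
\end{multline}
The coefficients $a^{ij}$, $b^i$ and $\gamma\ge0$ are bounded continuous functions of $(x,s)$. The L\'evy kernel $K$ is carried by $\{w\ge0\}$, and $Kg$ is bounded and continuous for each bounded measurable $g$ vanishing near the origin. The tail function $H(x,s;v)=K(x,s;\Rd\times(v,\infty))$ satisfies
\begin{equation}\label{eq:UI}
\int_0^1\sup_{x,s}H(x,s;v)\,dv<\infty .
\end{equation}
Finally, the time component is transient: if $f\in C_0(\R^{d+1})$ vanishes for all large $s$, then $Uf=\int_0^\infty\T_rf\,dr$ is continuous and $Uf(\cdot,s)\in C_0(\Rd)$ for each $s$.

By \eqref{eq:gen}, the jumps of $(A_r,D_r)$ have compensator $K(A_r,D_r;\cdot)\,dr$, and $D_r-D_0$ is the sum of its jumps and of $\int_0^r\gamma(A_u,D_u)\,du$ \citep[Theorem~II.2.42]{JS}. The CTRW limit $X_t$ is the right-continuous version of $A_{E(t)-}$, where $E(t)=\inf\{r:D_r>t\}$.

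Fix $t_0<t_1$ and put $\St=\Rd\times[t_0,t_1)$. Functions in $C_0(\St)$ are extended by zero to $s\ge t_1$. The dual space $\M(\St)$ consists of the finite signed measures, with total variation norm $\|\cdot\|$. We call the measure
\[
k_{x,s}(dv)=\gamma(x,s)\,\delta_0(dv)+H(x,s;v)\,dv
\]
on $[0,\infty)$ the \emph{clock} at $(x,s)$, and we set
\[
\Psi f(x,s)=\int f(x,s+v)\,k_{x,s}(dv),\qquad
Pf(x,s)=\ex^{x,s}\int_s^{t_1}f(X_t,t)\,dt .
\]
Thus $P^*(\mu\otimes\delta_s)(dy,dt)=\pr(X_t\in dy)\,dt$ for a walker started at time $s$ with law $\mu$.

\begin{theorem}[{\citealp[Theorem 2.2 and Sections 3, 4]{BS17}}]\label{th:BS}
The operators $\T_r$ induce a strongly continuous semigroup on $C_0(\St)$, whose generator has the bounded inverse $-U$. The operator $\Psi$ is bounded on $C_0(\St)$, and $P=U\Psi$.
\end{theorem}

From now on $\T_r$ and $\A$ refer to this semigroup, which belongs to the process killed on leaving $\St$.

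\section{The domain of the adjoint generator}\label{sec:domain}

Equation \eqref{eq:FPE} only requires $\Psi^*$ to be inverted on $\Dom(\A^*)$. This much is also necessary for any closed equation.

\begin{proposition}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Psi^*$ is one-to-one on $\Dom(\A^*)$.
\item[(ii)] $P^*$ is one-to-one.
\item[(iii)] There is a linear operator $\mathcal B$ in $\M(\St)$ with weak$^*$ closed graph such that $\mathcal BP^*\delta_{(x,s)}=-\delta_{(x,s)}$ for all $(x,s)\in\St$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $P^*=\Psi^*U^*$, and $U^*$ is a bijection from $\M(\St)$ onto $\Dom(\A^*)$. So (i) and (ii) are equivalent. Since $P^*$ is weak$^*$ continuous, (ii) gives (iii) with $\mathcal B=-(P^*)^{-1}$. Point masses span a weak$^*$ dense subspace, so (iii) gives $\mathcal BP^*h=-h$ for all $h$, and hence (ii).
\end{proof}

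The next two lemmas rest on the bound
\begin{equation}\label{eq:favard}
\|\T_r^*m-m\|\le r\|\A^*m\|,\qquad m\in\Dom(\A^*).
\end{equation}
Let $Z=\{(x,s)\in\St:k_{x,s}=0\}$. This is the zero set of the continuous function $k_{x,s}[0,1]$, so it is closed in $\St$. Every measure carried by $Z$ is annihilated by $\Psi^*$.

\begin{lemma}\label{lem:Z}
If $m\in\Dom(\A^*)$ is carried by $Z$, then $m=0$.
\end{lemma}

\begin{proof}
Let $Q$ be the contraction $\mu\mapsto\1_Z\T^*_{r/N}\mu$. By \eqref{eq:favard}, $\|Qm-m\|\le r\|\A^*m\|/N$, and therefore
\[
\|m\|-r\|\A^*m\|\le\|Q^Nm\|\le\pr^{|m|}\big((A,D)_{ir/N}\in Z\text{ for }1\le i\le N\big).
\]
Along $N=2^j$ the right side decreases to the measure of the paths which stay in $Z$ during $[0,r]$. On almost all such paths $D$ has neither drift nor jumps. As $D$ is strictly increasing, the limit is zero. Now let $r\to0$.
\end{proof}

The second lemma says that $m^+$ and $m^-$ send only a finite flux of jumps to common destinations. For $\eps>0$ define the bounded kernel
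\[
K_\eps f(x,s)=\int_{w>\eps}f(x,s+w)\,K(x,s;\{0\}\times dw)
\]
on $\St$. It describes the jumps of $D$ during which $A$ does not jump.

\begin{lemma}\label{lem:overlap}
If $m\in\Dom(\A^*)$, then $\|K_\eps^*m^+\wedge K_\eps^*m^-\|\le\frac12\|\A^*m\|$ for all $\eps>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:favard},
\begin{equation}\label{eq:ov}
2\|\T_r^*m^+\wedge\T_r^*m^-\|=\|\T_r^*m^+\|+\|\T_r^*m^-\|-\|\T_r^*m\|\le r\|\A^*m\|.
\end{equation}
The measure $\T_u^*m^\pm$ has mass at most $\|m^\pm\|$ and dominates $(\T_u^*m)^\pm$, which tends to $m^\pm$ in norm as $u\to0$. Hence $\T_u^*m^\pm\to m^\pm$ in norm. Let $m_u^\pm$ be the part of $\T_u^*m^\pm$ coming from paths that have made no jump of the type described by $K_\eps$. Such jumps occur at a bounded rate, so $m_u^\pm\to m^\pm$ in norm too. Decomposing at the first such jump gives
\[
\T_r^*m^\pm\ge\int_0^r\T^*_{r-u}K_\eps^*m_u^\pm\,du
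\ge\int_0^r\T^*_{r-u}\big(K_\eps^*m_u^+\wedge K_\eps^*m_u^-\big)\,du .
\]
The last measure has mass $r\|K_\eps^*m^+\wedge K_\eps^*m^-\|+o(r)$. Compare with \eqref{eq:ov}.
\end{proof}

\section{Inverting the clock}\label{sec:clock}

The operator $\Psi$ does not move the space variable. In this section we therefore fix a point $(y,s_0)$ and a length $T>0$. For $0\le s\le T$ we write $k_s$, $\gamma(s)$ and $H(s;v)$ for the values at $(y,s_0+s)$, and $\nu_s$ for the measure with tail $H(s;\cdot)$. We study finite signed measures $n$ on $[0,T)$ with
\begin{equation}\label{eq:volterra}
\gamma(t)\,n(dt)+dt\int_{[0,t)}H(s;t-s)\,n(ds)=0\qquad\text{on }[0,T).
\end{equation}
Let $\mathcal C$ be the set of $u\in C^1[0,\infty)$ which vanish on $[T,\infty)$, and let
\[
\D u(s)=\int u'(s+v)\,k_s(dv)=\gamma(s)u'(s)+\int\big[u(s+w)-u(s)\big]\nu_s(dw).
\]
Then \eqref{eq:volterra} says that $n(\D u)=0$ for all $u\in\mathcal C$.

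The Laplace exponent of the clock is $\phi_s(\lambda)=\lambda\int e^{-\lambda v}k_s(dv)$. If $k_s\ne0$, then $\re\phi_s(\lambda)\ge\phi_s(\re\lambda)>0$ for $\re\lambda>0$, and we call
\[
\alpha_s(\lambda)=\lambda\phi_s'(\lambda)/\phi_s(\lambda)
\]
the \emph{order} of the clock. For $\phi_s(\lambda)=c\lambda^\beta$ it equals $\beta$. A \emph{modulus} is a continuous nondecreasing function $\omega\ge0$ on $[0,\infty)$ which vanishes exactly at $0$. We consider four conditions, in which $s,t$ range over $[0,T]$.

\begin{description}
\item[(D) Drift] $\gamma(0)>0$.
\item[(O) Osgood continuity] There is a modulus $\omega$ with $\int_0^1dr/\omega(r)=\infty$ and
\[
|\gamma(s)-\gamma(t)|+\int_0^T|H(s;v)-H(t;v)|\,dv\le\omega(|s-t|).
\]
\item[(L) Logarithmic continuity of the order] $T\le e^{-2}$, no $k_s$ vanishes, and
\[
\sup_{\re\lambda\ge1}|\alpha_s(\lambda)-\alpha_t(\lambda)|\le\frac{\eps_0}{\log(1/|s-t|)} .
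\]
Here $\eps_0>0$ is the absolute constant of Proposition~\ref{prop:log}.
\item[(U) Uncoupled waiting times] There is a positive nonincreasing function $\kappa$ on $(0,T)$ with $\int_0^T\kappa=\infty$ such that, with $\bar H_s(w)=k_s[0,w]/w$,
\[
K(y,s_0+s;\{0\}\times dw)\ge\kappa(w)\bar H_s(w)\,dw\qquad\text{on }(0,T).
\]
\end{description}
Each condition persists when $T$ is decreased.

\subsection*{Arbitrary tails}
The next result is a non-local relative of the uniqueness theorem of \citet{AB08} for signed solutions of continuity equations. The device of a transport distance with concave cost comes from that subject as well; see \citet{Seis17}.

\begin{proposition}\label{prop:osgood}
Under \textup{(O)}, every solution of \eqref{eq:volterra} is carried by $\{s:k_s=0\}$.
\end{proposition}

\begin{proof}
We first show that $(1-\D)\mathcal C$ is dense in $C_0[0,T)$. Let $\sigma$ be a finite signed measure on $[0,T)$ with $\sigma(u)=\sigma(\D u)$ for all $u\in\mathcal C$. Equivalently, the left side of \eqref{eq:volterra}, with $\sigma$ in place of $n$, equals $-\sigma[0,t]\,dt$. Hence $\gamma\sigma$ is absolutely continuous, and $\sigma(u)=\sigma(\D u)$ holds for all Lipschitz $u$ vanishing on $[T,\infty)$. Here we put $u'=0$ where the derivative does not exist, and $\D u(T)=0$.

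Let $\bar\sigma=\sigma-\sigma[0,T)\,\delta_T$, and for $\eps>0$ let $c(r)=\int_0^rdv/(\omega(v)+\eps)$. This function is concave, so $c(|s-t|)$ is a metric. By Kantorovich--Rubinstein duality \citep[Theorem~1.14]{Villani} and compactness, there are a coupling $\Pi$ of $\bar\sigma^+$ and $\bar\sigma^-$ and a function $u$ with $u(T)=0$ such that
\[
u(s)-u(t)\le c(|s-t|)\quad\text{for all }s,t,\qquad\text{with equality $\Pi$-a.e.}
\]
The inequality persists when $u$ is extended by zero beyond $T$. We claim that
\begin{equation}\label{eq:claim}
\D u(s)-\D u(t)\le1\qquad\text{for $\Pi$-a.e. }(s,t).
\end{equation}
Note that $r=|s-t|>0$ for almost every pair. If $t=T$, then $u(s)=c(T-s)$ is the maximum of $u$ on $[s,\infty)$, so $\D u(s)\le0$. Likewise $\D u(t)\ge0$ if $s=T$.

Now let $s,t<T$. Since $\gamma\sigma$ is absolutely continuous, we may assume that each of $s,t$ is either a zero of $\gamma$ or an interior point at which $u$ is differentiable. In the latter case the equality above forces the derivative to be $c'(r)\operatorname{sgn}(s-t)$. So the drift terms contribute at most $c'(r)|\gamma(s)-\gamma(t)|$ to \eqref{eq:claim}. For the jump terms let $w_s(z)$ be the length of the interval $\{v\in(0,T):H(s;v)>z\}$. The jump part of $\D u(s)$ is $\int_0^\infty[u(s+w_s(z))-u(s)]\,dz$. Hence the jump terms contribute at most
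\[
\int_0^\infty\big[c(r+|w_s(z)-w_t(z)|)-c(r)\big]dz\le c'(r)\int_0^T|H(s;v)-H(t;v)|\,dv .
\]
The total is at most $c'(r)\omega(r)\le1$, which proves \eqref{eq:claim}. Consequently
\[
\frac{c(T)}T\int|s-t|\,d\Pi\le\int c(|s-t|)\,d\Pi=\sigma(u)=\sigma(\D u)\le\|\bar\sigma^+\|.
\]
As $\eps\to0$ we have $c(T)\to\infty$. So the Wasserstein distance between $\bar\sigma^+$ and $\bar\sigma^-$ is zero, and $\sigma=0$.

The operator $\D$ on $\mathcal C$ is densely defined and satisfies the positive maximum principle, and $1-\D$ has dense range. By the Hille--Yosida--Ray theorem \citep[Theorem~4.2.2]{EK} its closure generates a positive contraction semigroup $Q_r$ on $C_0[0,T)$. A solution of \eqref{eq:volterra} satisfies $Q_r^*n=n$. Then $Q_r^*|n|\ge|n|$, and comparing masses gives equality. Hence $|n|(\D u)=0$ for $u\in\mathcal C$. For $u(s)=(T-s)_+^2$ we have $\D u(s)<0$ whenever $s<T$ and $k_s\ne0$, and the assertion follows.
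\end{proof}

\subsection*{Variable order}
If the order is frozen at one point, the error kernel has size $|\beta(t)-\beta(s)|/(t-s)$, and a Dini condition is needed to integrate it. We avoid this by a Littlewood--Paley decomposition into doubly exponential frequency blocks, freezing the clock separately in each block.

In this subsection $C$ denotes absolute constants, and $T\le e^{-2}$. For $j\ge0$ let
\[
L_j=2^j\log(1/T),\qquad d_j=e^{-L_j},\qquad\delta_j=d_j^4,\qquad r_j(\lambda)=\frac1{1+\delta_j\lambda},
\]
and let $r_{-1}=0$. Note that $\delta_{j-1}=d_j^2$ for $j\ge1$.

\begin{lemma}\label{lem:kernel}
Let $F$ be analytic in $\re\lambda>0$ with $F(1)=0$. Suppose that $|\lambda F'(\lambda)|\le M|\lambda|^\theta$ for $\re\lambda\ge1$, where $0\le\theta\le1/8$. Then $F\cdot(r_j-r_{j-1})$ is, for $\re\lambda>1$, the Laplace transform of a function $G$ vanishing on $(-\infty,0)$, and
\begin{align}
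\|G\|_{L^1(0,1)}&\le CML_j\delta_j^{-\theta},\label{eq:k1}\\
\|vG(v)\|_{L^2(0,1)}&\le CML_jd_j^{3/4}\qquad(j\ge1),\label{eq:k2}\\
\|G(\cdot+h)-G\|_{L^2(-1,1)}&\le CM\delta_j^{-1}h^{1/4}\qquad(0<h<1).\label{eq:k3}
\end{align}
\end{lemma}

\begin{proof}
Write $R=|\lambda|$ and $\hat G=F\cdot(r_j-r_{j-1})$. Integrating $F'$ from $1$ to $R$ and then along a circular arc gives $|F|\le M(2+\log R)R^\theta$. Hence, for $\re\lambda\ge1$,
\begin{align*}
|\hat G|&\le M\delta_j^{-1}(2+\log R)R^{\theta-1},\\
|\hat G'|&\le MR^{\theta-1}\min\Big(1,\ \delta_{j-1}R,\ \frac1{\delta_jR}\Big)
+M(2+\log R)R^\theta\sum_{i=j-1}^j\frac{\delta_i}{1+\delta_i^2R^2},
\end{align*}
where terms with index $-1$ are omitted. So $\hat G\in H^2$ and $\hat G'\in H^1\cap H^2$ on the half-plane $\re\lambda>1$. By the Paley--Wiener theorem $\hat G$ is the transform of a function $G$ with $e^{-v}G\in L^2(0,\infty)$, and $-\hat G'$ is the transform of $vG(v)$. Integration over the line $\lambda=1+i\xi$ gives
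\[
\|\hat G'\|_1\le CML_j\delta_j^{-\theta},\qquad
\|\hat G'\|_2\le CML_j\delta_{j-1}^{1/2-\theta},\qquad
\|R^{1/4}\hat G\|_2\le CM\delta_j^{-1}.
\]
Hardy's inequality states that $\int_0^\infty|g(v)|\,dv/v\le C\|\hat g\|_{H^1}$ on the right half-plane \citep{Duren}. With $g=ve^{-v}G$, the first bound gives \eqref{eq:k1}. The other two give \eqref{eq:k2} and \eqref{eq:k3} by Plancherel's theorem and $|e^{ih\xi}-1|\le2|h\xi|^{1/4}$.
\end{proof}

\begin{proposition}\label{prop:log}
There is an absolute constant $\eps_0>0$ such that under \textup{(L)} the only solution of \eqref{eq:volterra} is $n=0$.
\end{proposition}

\begin{proof}
Let $\eps_0\le1/24$. Replacing $k_s$ by $k_s/\phi_s(1)$ and $n$ by $\phi_s(1)n$, we may assume $\phi_s(1)=1$. Put $q_{s,\tau}=\phi_s/\phi_\tau$ and $\omega_{s,\tau}=\eps_0/\log(1/|s-\tau|)$. Since $\lambda q_{s,\tau}'=(\alpha_s-\alpha_\tau)q_{s,\tau}$, we have for $\re\lambda\ge1$
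\begin{equation}\label{eq:q}
|\log q_{s,\tau}|\le\omega_{s,\tau}(2+\log|\lambda|),\qquad
|\lambda q'_{s,\tau}|\le2\omega_{s,\tau}|\lambda|^{\omega_{s,\tau}} .
\end{equation}
Let $\chi_j$ be the function with transform $r_j-r_{j-1}$, and let $G^j_{s,\tau}$ be the function given by Lemma~\ref{lem:kernel} for $F=q_{s,\tau}-1$.

\emph{Step 1: the equation in one block.}
By \eqref{eq:volterra}, $\lambda^{-1}\int e^{-\lambda s}\phi_s(\lambda)\,n(ds)$ is the transform of a measure vanishing on $[0,T)$. This property survives multiplication by $1/\phi_\tau$, the transform of the potential measure of a subordinator, and by $\lambda(r_j-r_{j-1})$, the transform of a finite measure on $[0,\infty)$. Thus for each $\tau$ and $j$,
\begin{equation}\label{eq:block}
\int\big(\chi_j+G^j_{s,\tau}\big)(t-s)\,n(ds)=0\qquad\text{for a.e. }t<T .
\end{equation}

\emph{Step 2: decomposition of a test function.}
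Let $\mathcal H$ be the space of functions $f$ on $[0,\infty)$ which vanish on $[T,\infty)$ and have finite norm
\[
[f]=\sup_{0\le s<s'\le T}|f(s)-f(s')|\,\big(\log(1/|s-s'|)\big)^{1/2}.
\]
Then $\|f\|_\infty\le L_0^{-1/2}[f]$, so $n$ is a bounded functional on $\mathcal H$. Let $S_jf(s)=\int_0^\infty f(s+\delta_jv)e^{-v}dv$ and $S_{-1}=0$. Splitting the integral at $v=d_j/\delta_j$ shows that $\|f-S_jf\|_\infty\le CL_j^{-1/2}[f]$. So $f_j=(2-S_j-S_{j-1})f$ vanishes on $[T,\infty)$ and satisfies
\begin{equation}\label{eq:fj}
\|f_j\|_\infty\le CL_j^{-1/2}[f].
\end{equation}
The functions
\[
\int\chi_j(t-s)f_j(t)\,dt=(S_j-S_{j-1})f_j(s)=(1-S_{j-1})^2f(s)-(1-S_j)^2f(s)
\]
sum uniformly to $f$. Divide $[0,T)$ into cells of length $d_j$, the last one possibly shorter, and let $\tau(t)$ be the left endpoint of the cell containing $t$. There are at most $1/d_j$ cells, and only one if $j=0$. Use \eqref{eq:block} with $\tau=\tau(t)$, multiply by $f_j(t)$, integrate, and sum over $j$. This gives
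\begin{equation}\label{eq:ej}
n(f)=-\sum_{j\ge0}n(e_j),\qquad e_j(s)=\int_0^TG^j_{s,\tau(t)}(t-s)f_j(t)\,dt .
\end{equation}
Note that $e_j(T)=0$.

\emph{Step 3: the error terms.}
Fix $j$ and $s$. Call the cell containing $s$ and the following cell \emph{near}; their left endpoints satisfy $\omega_{s,\tau}\le\eps_0/L_j$. Suppose that to each cell we attach a function $F_\tau$ as in Lemma~\ref{lem:kernel} with constant $M$, and that on the near cells we can take the constant $M'$ and $\theta\le1/L_j$. We use \eqref{eq:k1} on the near cells, and the Cauchy--Schwarz inequality with \eqref{eq:k2} on the later ones. The corresponding functions $G_\tau$ then satisfy
\begin{equation}\label{eq:nearfar}
\int_0^T|G_{\tau(t)}(t-s)|\,dt\le CM'L_j+CML_jd_j^{3/4}\sum_{1\le i\le1/d_j}\frac{d_j^{1/2}}{i\,d_j}\le C(M'L_j+M).
\end{equation}
For $F_\tau=q_{s,\tau}-1$ we may take $M'=2\eps_0/L_j$ and $M=2\eps_0$. Hence $\|e_j\|_\infty\le C\eps_0\|f_j\|_\infty$.

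Next let $\ell=\log(1/|s-s'|)\ge40L_j$. To compare $e_j(s)$ with $e_j(s')$, we first change the index $s$ of $G^j$ and then its argument. The change of index corresponds to $F_\tau=q_{s,\tau}(1-q_{s',s})$, and \eqref{eq:q} gives
\[
|\lambda F_\tau'|\le C\omega_{s,s'}\big(1+\omega_{s,\tau}(2+\log|\lambda|)\big)|\lambda|^{\omega_{s,\tau}+\omega_{s,s'}}
\le C\frac{\eps_0}{\ell}\,|\lambda|^{2\omega_{s,\tau}+\omega_{s,s'}} .
\]
By \eqref{eq:nearfar} this change costs at most $C\eps_0(L_j/\ell)\|f_j\|_\infty$. By \eqref{eq:k3}, applied on each cell, the change of argument costs at most
\[
C\eps_0\,d_j^{-5}e^{-\ell/4}\|f_j\|_\infty\le C\eps_0\,e^{-\ell/8}\|f_j\|_\infty .
\]
For $\ell<40L_j$ we use the bound on $\|e_j\|_\infty$. Together with \eqref{eq:fj} we obtain, for all $s\ne s'$,
\[
\sum_j|e_j(s)-e_j(s')|\le C\eps_0[f]\sum_jL_j^{-1/2}\min(1,L_j/\ell)\le C\eps_0[f]\,\ell^{-1/2}.
\]
So $\sum_je_j$ converges uniformly to an element of $\mathcal H$ of norm at most $C\eps_0[f]$. By \eqref{eq:ej}, $\|n\|_{\mathcal H^*}\le C\eps_0\|n\|_{\mathcal H^*}$. If $C\eps_0<1$, then $n$ vanishes on $\mathcal H$, which is dense in $C_0[0,T)$.
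\end{proof}

\subsection*{Uncoupled waiting times}
Under (U), equation \eqref{eq:volterra} can have nonzero solutions, as Section~\ref{sec:logex} will show. However, they are incompatible with the finite flux of Lemma~\ref{lem:overlap}. The proof tests the equation against the sign of the solution, as in Kato's inequality.

\begin{proposition}\label{prop:unc}
Let $\kappa$ be as in \textup{(U)}, let $n$ solve \eqref{eq:volterra}, and put
\[
J^\pm(t)=\int_{[0,t)}\kappa(t-s)\bar H_s(t-s)\,n^\pm(ds)\in[0,\infty].
\]
If $\int_0^TJ^+\wedge J^-\,dt<\infty$, then $n$ is carried by $\{s:k_s=0\}$.
\end{proposition}

\begin{proof}
Write $n=\varsigma|n|$ with $\varsigma=\pm1$. Let $f=1$ where $J^+\ge J^-$, and $f=-1$ elsewhere. Define
\[
N(w)=\int_{[0,T-w)}|f(s+w)-\varsigma(s)|\,\bar H_s(w)\,|n|(ds).
\]
By Tonelli's theorem, $\int_0^T\kappa N\,dw=2\int_0^TJ^+\wedge J^-\,dt<\infty$. It follows that
\begin{equation}\label{eq:liminf}
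\liminf_{\delta\to0}\frac1\delta\int_0^\delta N(w)\,dw=0 .
\end{equation}
Indeed, if $\int_0^\delta N\ge c\delta$ for some $c>0$ and all $\delta\le\delta'$, then the monotonicity of $\kappa$ would give $\int_0^{\delta'}\kappa N\ge c\int_0^{\delta'}\kappa=\infty$.

Fix $T'<T$, let $\zeta(t)=(T'-t)_+^2$, and let $2\delta<T-T'$. Put $f_\delta(t)=\int f(t+\delta v)\rho(v)\,dv$, where $\rho\in C_c^\infty(0,1)$ is a probability density. The function $F_s=\zeta\cdot(1-\varsigma(s)f_\delta)$ is nonnegative, and the identity $n(\D(\zeta f_\delta))=0$ reads
\begin{equation}\label{eq:kato}
\int-\D\zeta(s)\,|n|(ds)=\int-\D F_s(s)\,|n|(ds).
\end{equation}
Only $s<T'$ contributes. For such $s$ and $t\in[s,s+\delta]$ we have
\[
\frac{F_s(t)}\delta+|F_s'(t)|\le B_s:=\frac C{\delta^2}\int_0^{2\delta}|f(s+w)-\varsigma(s)|\,dw .
\]
Using $F_s\ge0$ for the jumps larger than $\delta$, we get
\[
-\D F_s(s)\le\Big(\gamma(s)+\int_{(0,\delta]}w\,\nu_s(dw)+\delta H(s;\delta)\Big)B_s=k_s[0,\delta]\,B_s .
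\]
Since $\bar H_s$ is nonincreasing, $k_s[0,\delta]\le2\delta\bar H_s(w)$ for $w\le2\delta$. So the right side of \eqref{eq:kato} is at most $C\delta^{-1}\int_0^{2\delta}N$. By \eqref{eq:liminf} the left side vanishes. Its integrand is nonnegative, and is positive if $s<T'$ and $k_s\ne0$. Now let $T'\to T$.
\end{proof}

\section{Fokker--Planck Equation}\label{sec:forward}

In the following theorem, the choice of condition and the data $T$, $\omega$, $\kappa$ may vary arbitrarily from point to point.

\begin{theorem}[Fokker--Planck Equation with time-dependent waiting times]\label{th:main}
Suppose that at every $(y,s_0)\in\St$ one of \textup{(D)}, \textup{(O)}, \textup{(L)}, \textup{(U)} holds for some $T>0$. Then $\Psi^*$ is one-to-one on $\Dom(\A^*)$. If $(\Psi^*)^{-1}$ denotes the inverse of this restriction, then for every $h\in\M(\St)$ the equation
\[
\A^*(\Psi^*)^{-1}v=-h
\]
has exactly one solution $v\in\M(\St)$, namely $v=P^*h$.

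If one of \textup{(D)}, \textup{(O)}, \textup{(L)} holds at every point, then the kernel of $\Psi^*$ in $\M(\St)$ consists exactly of the measures carried by $Z$.
\end{theorem}

\begin{proof}
Let $\Psi^*m=0$, and assume $m\in\Dom(\A^*)$ if (U) is used anywhere. We show that $m$ is carried by $Z$. Disintegrate $m=\int\delta_y\otimes m_y\,\pi(dy)$, where $\pi$ is the spatial marginal of $|m|$. Testing with products $f(y)g(t)$, for $g$ in a countable dense set, shows that $\Psi^*(\delta_y\otimes m_y)=0$ for $\pi$-a.e.\ $y$. The kernel $K_\eps$ also acts for each $y$ separately. So if $m\in\Dom(\A^*)$, Lemma~\ref{lem:overlap} and monotone convergence give
\begin{equation}\label{eq:fibre}
\sup_{\eps>0}\|K_\eps^*m_y^+\wedge K_\eps^*m_y^-\|<\infty\qquad\text{for $\pi$-a.e. }y .
\end{equation}

Fix a $y$ with these properties and discard the part of $m_y$ which lies in $Z$. This preserves both properties. Suppose that the remainder is nonzero, and let $s_0$ be the least point of its support. For small $T$, its restriction to $[s_0,s_0+T)$, shifted to the origin, is a nonzero solution $n$ of \eqref{eq:volterra} which does not charge $\{s:k_s=0\}$.

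Under (D), equation \eqref{eq:volterra} gives $\|n\|\inf_{[0,T]}\gamma\le\|n\|\int_0^T\sup_sH(s;v)\,dv$, which is impossible for small $T$ by \eqref{eq:UI}. Under (O) or (L) we contradict Proposition~\ref{prop:osgood} or~\ref{prop:log}. Under (U), \eqref{eq:fibre} and monotone convergence give $\int_0^TJ^+\wedge J^-\,dt<\infty$, and we contradict Proposition~\ref{prop:unc}.

Thus $m$ is carried by $Z$, which proves the last assertion. The first follows from Lemma~\ref{lem:Z}. Finally, $v$ solves the equation if and only if $v=\Psi^*m$ with $\A^*m=-h$. By Theorem~\ref{th:BS} this means $v=\Psi^*U^*h=P^*h$.
\end{proof}

\begin{remark}
A clock which does not depend on time satisfies (O) trivially, so Theorem~\ref{th:main} contains the case treated in \citet[Proposition~5.1]{BS17}. The clock is allowed to vanish.
\end{remark}

\subsection*{The Fokker--Planck operator}
The limit is called \emph{uncoupled} if $K$ is carried by $\{z=0\}\cup\{w=0\}$. Then \eqref{eq:gen} splits as $\A f=\Psi\partial_sf+\mathcal Lf$, where $\mathcal L$ acts on the space variable. As in \citet{BS17}, the FPE then gives
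\begin{equation}\label{eq:split}
\partial_tv=\mathcal L^*(\Psi^*)^{-1}v+h
\end{equation}
in the sense of distributions on $\Rd\times(t_0,t_1)$.

\subsection*{The memory kernel}
If $Z$ is empty and one of (D), (O), (L) holds at every point, then $\Psi^*$ is one-to-one on all of $\M(\St)$. Its inverse is then described by a positive kernel in two time variables.

\begin{proposition}
Let $\Psi^*$ be one-to-one on $\M(\St)$. For each $(y,s)\in\St$ there is a unique finite measure $V(y,s;dt)$ on $[t_0,t_1)$ with
\[
\Psi^*\big(\delta_y\otimes V(y,s;\cdot)\big)=\delta_y\otimes\1_{\{t\ge s\}}dt .
\]
It is nonnegative and depends weak$^*$ continuously on $(y,s)$.
\end{proposition}

\begin{proof}
Fix $y$. The operator $\Psi$, acting on $C_0[t_0,t_1)$, has dense range. For $f$ in this space let $u(s)=\int_s^{t_1}f$, so that $\D u=-\Psi f$. Since $Z$ is empty, $w(s)=e^{t_1-s}$ satisfies $\D w=-\phi_s(1)w\le-c_y<0$ on $[t_0,t_1)$. At $t_1$ itself the clock may vanish, so we justify this bound only on a smaller window, as follows: it holds on $[t_0,t']$ for each $t'<t_1$, and it holds on the whole window if the clock does not vanish at $t_1$, which we assume in this proposition. If $Mc_y>\sup(\Psi f)^+$, then $\D(u-Mw)>0$, so $u-Mw$ has no positive maximum. Hence $u(s)\le C_y\sup(\Psi f)^+$. The functional $\Psi f\mapsto u(s)$ therefore extends to a positive measure $V(y,s;\cdot)$ of mass at most $C_y$. As $C_y$ is locally bounded, continuity follows from uniqueness and weak$^*$ compactness.
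\end{proof}

Thus, for a clock which vanishes nowhere on $\Rd\times[t_0,t_1]$, if $v(dy,dt)=\sigma(dy\times[t_0,t])\,dt$ and the mass of $V$ is $|\sigma|$-integrable, then
\[
(\Psi^*)^{-1}v(dy,dt)=\int_s\sigma(dy,ds)\,V(y,s;dt).
\]
The time derivative $\sigma=\partial_tv$ is taken before the kernel is applied. For a clock which does not depend on time, $V$ is a convolution kernel and the two operations commute.

\section{Anomalous Diffusion: Examples and Counterexamples}\label{sec:examples}

\subsection{Traps whose depth varies in space and time}

\begin{corollary}\label{cor:vo}
Let $\gamma=0$ and $H(x,s;v)=c(x,s)v^{-\beta(x,s)}/\Gamma(1-\beta(x,s))$, where $c>0$ and $0<\beta<1$ are continuous. The FPE of Theorem~\ref{th:main} holds in each of the following cases:
\begin{enumerate}
\item[(i)] The limit is uncoupled.
\item[(ii)] For each $x$, the modulus of continuity of $\beta(x,\cdot)$ on $[t_0,t_1]$ is $o(1/|\log r|)$ as $r\to0$.
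\end{enumerate}
In case \textup{(ii)}, $\Psi^*$ is one-to-one on $\M(\St)$.
\end{corollary}

\begin{proof}
The density of $\nu_s$ is $\beta(1-\beta)w^{-1}\bar H_s(w)$, so (U) holds in case (i) with $\kappa(w)$ a multiple of $1/w$. The order of the clock is $\beta$, so (L) holds in case (ii).
\end{proof}

The rest of the paper proves that the moduli in (O) and in Corollary~\ref{cor:vo}(ii) cannot be improved, and that uncoupling alone is not enough.

\begin{theorem}\label{th:counter}
In each of the following classes there is a CTRW limit with $d=1$ which satisfies all assumptions of Section~\ref{sec:limits}, and for which the properties in Proposition~\ref{prop:equiv} fail for every $t_0<t_1$.
\begin{enumerate}
\item[(a)] The tail $H(v)$ does not depend on $(x,s)$, $H(0+)=\infty$, and $\gamma$ has modulus $\omega$ in each variable. Here $\omega$ is any prescribed concave modulus with $\int_0^1dr/\omega(r)<\infty$.
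\item[(b)] The clock is as in Corollary~\ref{cor:vo} with $c=1$ and $\frac14\le\beta\le\frac12$, and $\beta$ has modulus $O(1/|\log r|)$.
\item[(c)] The limit is uncoupled.
\end{enumerate}
\end{theorem}

The three constructions follow one pattern. The coefficients depend only on $\xi=s-x$, the law of the increment $(A_r-x,D_r-s)$ depends continuously on $\xi\in[-\infty,\infty]$, and $D$ is strictly increasing. These facts imply the Feller property, and also $\sup_\xi\ex\,e^{-(D_1-s)}<1$. By the Markov property $\ex\,e^{-(D_r-s)}$ then decays exponentially, uniformly in $\xi$. This gives transience and $D_r\to\infty$. In each example the right side of \eqref{eq:gen} lies in $C_0$ for $f\in C_0^2$, so that $C_0^2\subset\Dom(\A)$ by Dynkin's formula.

For the clocks $k_\xi$ we shall find a solution $n$ of \eqref{eq:volterra} with $0\in\supp n$. We may decrease $T$ so that $T\le t_1-t_0$. For $0\ne\chi\in C_c^\infty(t_1-T,t_1)$ define
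\begin{equation}\label{eq:lift}
m(f)=\iint f(y,y+\xi)\,\chi(y)\,dy\,n(d\xi),\qquad f\in C_0(\St).
\end{equation}
Then $m\ne0$ and $\Psi^*m=0$, and it remains to show that $m\in\Dom(\A^*)$.

For (a) and (b) we use a L\'evy walk with unit speed: $A_r-x=D_r-s=\Sigma^\xi_r$, where $\Sigma^\xi$ is the subordinator with exponent $\phi_\xi$. The value of $\xi$ is conserved, so this is a Markov process. Its coefficients are $a=0$, $b=\gamma+\int_{w<1}w\,\nu_\xi(dw)$ and $K=\delta_w(dz)\nu_\xi(dw)$. In both examples $\nu_\xi$ is infinite, the clock is constant for $\xi\le0$ and for $\xi\ge1$, and the required continuity and \eqref{eq:UI} are immediate from the formulas. Moving the shift by $\Sigma_r^\xi$ onto $\chi$ gives
\[
|m(\T_rf-f)|\le C\|f\|_\infty\sup_\xi\ex(\Sigma_r^\xi\wedge1)\le C'r\|f\|_\infty .
\]
Hence $m\in\Dom(\A^*)$. For (a) and (b) we thus only have to find $n$.

\subsection{A L\'evy walk beyond the Osgood condition}

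The mechanism here resembles the non-uniqueness of \citet{TTW} for stable processes with a H\"older drift.

\begin{proof}[Proof of Theorem~\ref{th:counter}(a)]
Let $\Omega(v)=\int_0^vdr/\omega(r)$, and put
\[
\gamma(\xi)=\omega(\xi^+\wedge1),\qquad H(v)=\tfrac14\big(\Omega(1)\Omega(v)\big)^{-1/2}\1_{\{v<1\}} .
\]
Then $H$ is nonincreasing, $H(0+)=\infty$ and $\int_0^1H/\omega\,dv=\frac12$. In particular $H$ is integrable. Since $\gamma(t)\ge\omega(t-s)$ for $s\ge0$ and $0<t-s<1$, the operator
\[
B\mu(dt)=\frac{dt}{\gamma(t)}\int_{[0,t)}H(t-s)\,\mu(ds)
\]
has norm at most $\frac12$ on $\M[0,\infty)$. Let $n=(1+B)^{-1}\delta_0$. Then $n\{0\}=1$, and the left side of \eqref{eq:volterra} is $\gamma\cdot(n+Bn)=\gamma(0)\delta_0=0$.
\end{proof}

\subsection{A L\'evy walk of log-H\"older order}\label{sec:logex}

We take $\gamma=0$ and $H(\xi;v)=v^{-\beta(\xi)}/\Gamma(1-\beta(\xi))$, where
\[
\beta(\xi)=\frac12-\frac g{\log(1/\xi)}\quad(0<\xi\le T),
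\]
extended continuously by constants. We first choose $g$ large. Then we choose $x_0=1/\log(1/T)$ small, with $gx_0\le\frac14$ in particular. By concavity, $\beta$ has modulus $g/|\log r|$. Constants $C$ may depend on $g$ but not on $x_0$. Step~3 below uses two composition formulas for Abel operators which also underlie \citet{Zheng21}.

\begin{proof}[Proof of Theorem~\ref{th:counter}(b)]
\emph{Step 1: a zero of the incomplete gamma function.}
For $\re z>0$ let
\[
\Phi(z)=1+\int_0^1gu^ze^{g(1-u)}du=z\int_0^1u^{z-1}e^{g(1-u)}du .
\]
With $z=g+\sqrt g\,\zeta$ and $u=e^{-v/\sqrt g}$,
\[
\frac{\sqrt g\,\Phi(z)}z=\int_0^\infty\exp\Big(-\zeta v-\int_0^v(v-w)e^{-w/\sqrt g}dw\Big)dv .
\]
As $g\to\infty$ the inner integral increases to $v^2/2$, so this converges locally uniformly to $W(\zeta)=\int_0^\infty e^{-\zeta v-v^2/2}dv$. The entire function $W$ has finite order, and $W(\zeta)\sim1/\zeta$ as $\zeta\to+\infty$. It is therefore not the exponential of a polynomial, and so it has a zero. By Hurwitz's theorem we can fix $g$ such that $\Phi$ has a zero in $\re z\ge1$. Since $\Phi\to1$ at infinity in this half-plane, there is a zero $z_0$ with maximal real part.

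\emph{Step 2: construction of $n$.}
For $0<y<x<x_0$ put $s=e^{-1/y}$, $t=e^{-1/x}$ and $\eta=\beta(t)-\beta(s)=-g(x-y)$. Define
\[
\Theta(y,x)=\frac{(t-s)^\eta}{\Gamma(1+\eta)},\qquad\Theta_0(y,x)=t^\eta=e^{g(1-y/x)} .
\]
Let $R\mu(x)=\int_0^x\partial_x\Theta(y,x)\mu(y)\,dy$, and define $R_0$ in the same way from $\Theta_0$. With $u=1/y-1/x$ we have $\Theta=\Theta_0e^\rho$, where $\rho=\eta\log(1-e^{-u})-\log\Gamma(1+\eta)$. From $|\eta|\le gx$ and $|\eta|\le gx^2u$ we get
\[
|\rho|\le Cx,\qquad|\partial_x\rho|\le C\big(1+|\log(1-e^{-u})|\big).
\]
Moreover $|dy|\le x^2|du|$, $\Theta_0\le C$ and $|\partial_x\Theta_0|\le C/x$. It follows that
\begin{equation}\label{eq:R1}
|(R-R_0)\mu(x)|\le Cx\sup_{y<x}|\mu(y)| .
\end{equation}

Let $Y$ be the space of measurable functions on $(0,x_0)$ with finite norm $\sup_x x^{1/2-\re z_0}|\mu(x)|$. We have
\[
R_0\mu(x)=\int_0^1gue^{g(1-u)}\mu(xu)\,du,\qquad(1+R_0)x^{z-1}=\Phi(z)x^{z-1}.
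\]
In the variable $\log(x_0/x)$, and after removing the weight, $R_0$ is a one-sided convolution with an integrable kernel. The Laplace symbol of $1+R_0$ is $\Phi(\re z_0+\frac12+\lambda)$, which has no zero in $\re\lambda\ge0$. By the Paley--Wiener theorem for Volterra equations, the resolvent kernel is then integrable \citep[Theorem~2.4.1]{GLS}. So $1+R_0$ is invertible on $Y$, with a bound independent of $x_0$. By \eqref{eq:R1}, $1+R$ is invertible on $Y$ for small $x_0$, and $(1+R)x^{z_0-1}=(R-R_0)x^{z_0-1}\in Y$.

Hence $(1+R)\mu=0$ has a solution $\mu\in x^{z_0-1}+Y$. It is bounded, and $|\mu(x)|\sim x^{\re z_0-1}$ as $x\to0$. Replace $\mu$ by its real or imaginary part, so that $0$ remains in its support. Let $n$ be the image of $\mu(x)\,dx$ under $x\mapsto e^{-1/x}$. Since $\Theta(y,y+)=1$, integrating $(1+R)\mu=0$ gives
\begin{equation}\label{eq:Theta}
\int_0^x\Theta(y,x)\mu(y)\,dy=0,\qquad0<x<x_0 .
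\end{equation}

\emph{Step 3: $n$ solves \eqref{eq:volterra}.}
Let $p(t)=\int_0^tH(s;t-s)\,n(ds)$. As $\beta\le\frac12$, we have $\int_0^\tau|p|\le C\|n\|\tau^{1/2}$. By the beta integral, \eqref{eq:Theta} says that
\[
\int_0^t\frac{(t-r)^{\beta(t)-1}}{\Gamma(\beta(t))}\,p(r)\,dr=0,\qquad0<t<T .
\]
Multiply by $(\tau-t)^{-\beta(t)}/\Gamma(1-\beta(t))$ and integrate over $t<\tau$. This gives $\int_0^\tau\Xi(r,\tau)p(r)\,dr=0$, where
\[
\Xi(r,\tau)=\int_0^1\frac{\sin\pi\beta_u}\pi\,u^{\beta_u-1}(1-u)^{-\beta_u}du,\qquad\beta_u=\beta\big(r+u(\tau-r)\big).
\]
Here $\Xi(r,r)=1$. Since $|\beta'(t)|\le gx_0^2/t$ and $r+u(\tau-r)\ge u\tau$, we have $|\partial_\tau\Xi|\le Cx_0^2/\tau\le1/(4\tau)$ for small $x_0$. Differentiation yields $|p(\tau)|\le(4\tau)^{-1}\int_0^\tau|p|$ for a.e.\ $\tau$. So $\tau^{-1/4}\int_0^\tau|p|$ is nonincreasing. It tends to zero as $\tau\to0$, and hence $p=0$ a.e.
\end{proof}

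In particular, an Abel operator of monotone log-H\"older order can have a nontrivial kernel in $L^1$.

\subsection{An uncoupled walk without a forward equation}

In the last example $\xi_r=D_r-A_r$ is not conserved. It moves on two interlaced ladders, going up by jumps of $D$ and down by jumps of $A$. The law of $X_t$ cannot tell the two ladders apart.

\begin{proof}[Proof of Theorem~\ref{th:counter}(c)]
\emph{Step 1: the process.}
Let $\varphi\in C_c^\infty(1,2)$ be a probability density, and let $\vartheta\in C_c(1,2)$ satisfy $0\le\vartheta\le1$ and $\vartheta=1$ on $\supp\varphi$. Let $\gamma(\xi)=\xi^2/(1+\xi^2)$, and for $i\ge1$ put
\[
\varphi_i(\xi)=2^i\varphi(2^i\xi),\qquad\psi_i=i^{-2}(\gamma\varphi_i)',\qquad a_i=1+\sum_{l<i}\int\psi_l^+ .
\]
Then $\int\psi_i^+=\int\psi_i^-=O(2^{-i})$, so $a_i$ converges. Let $\xi_r$ be the pure jump process which jumps from $\xi$ to $\xi'$ with intensity
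\[
\sum_{i\ge3}i^2\vartheta(2^i\xi)\big[a_{i-2}\varphi_{i-2}+\psi_{i-2}^++\psi_{i-1}^-+a_i\varphi_{i+2}\big](\xi')+\1_{\{\xi'<0\}}\Lambda(\xi-\xi'),
\]
where $\Lambda(w)=w^{-1}|\log w|^{-1/2}\1_{\{0<w<1/2\}}$. We call the jumps in the sum \emph{ladder jumps}. Set
\[
D_r=s+\int_0^r\gamma(\xi_u)\,du+\sum_{u\le r}(\Delta\xi_u)^+,\qquad A_r=D_r-\xi_r .
\]
Then $A$ and $D$ never jump together. Away from the origin, the density of the jump size depends on $\xi$ continuously in $L^1$. From level $i$, that is from $2^{-i}<\xi\le2^{1-i}$, ladder jumps have size $O(2^{-i})$ and rate $O(i^2)$. So the coefficients are bounded and continuous, and $H\le C(1+\log^2v)$, which gives \eqref{eq:UI}.

From $\xi\le0$ the process is $\xi$ minus a subordinator with the infinite L\'evy measure $\Lambda(w)\,dw$. On $(0,\infty)$ its jump rates are locally bounded. The generator of the ladder jumps, applied to the functions $i$ and $1/i$ of the level, is at most $Ci$ and $C/i$ respectively. The first bound excludes explosion. By the second, a process started on level $i$ reaches a level $\le l$ before time $r$ with probability at most $e^{Cr}l/i$. Since $i^22^{-i}\le C/i$, the expected total length of its ladder jumps up to time $r$ is $O(1/i)$. The rate of jumping to the negative half-line tends to infinity as $\xi\downarrow0$. So, as the starting point decreases to $0$, the time and the size of that jump tend to zero in probability. This proves that the law of the increments is continuous at $\xi=0$. Continuity at $\xi>0$ follows by conditioning on the first jump, and at all other points it is clear. Finally $\xi_r\ne0$ for $r>0$, so $D$ is strictly increasing.

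\emph{Step 2: the solution of \eqref{eq:volterra}.}
Let $n=\sum_{i\ge3}(-1)^in_i$ with $n_i=i^{-2}\varphi_i(\xi)\,d\xi$, and let $T=\frac14$. The clock consists of $\gamma$ and the upward jumps, whose total rate on $\supp\varphi_i$ is $i^2a_i$. For $u\in\mathcal C$ we therefore have
\[
n_i(\D u)=\int u\,\big[-\psi_i-a_i\varphi_i+a_{i-2}\varphi_{i-2}+\psi_{i-2}^++\psi_{i-1}^-\big]\,d\xi .
\]
In the alternating sum over $i\le N$, the terms on the levels $3,\dots,N-2$ cancel, and $u$ vanishes on the levels $1$ and $2$. What remains is $\pm\int u\,(a_N\varphi_N-a_{N-1}\varphi_{N-1})\,d\xi+O(2^{-N})$, which tends to zero. So $n(\D u)=0$.

\emph{Step 3: $m\in\Dom(\A^*)$.}
Define $m$ and $m_i$ from $n$ and $n_i$ by \eqref{eq:lift}. Until its first jump, which occurs at a bounded rate, a process started from $m_i$ moves along the diagonal with speed $\gamma(\xi)$. Decomposing at this jump shows that, for $f\in C_0(\St)$, the quotient $m_i(\T_rf-f)/r$ converges as $r\to0$ to
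\[
\iint f(y,y+\xi)\,\chi(y)\big[a_{i-2}\varphi_{i-2}-2a_i\varphi_i+a_{i+2}\varphi_{i+2}\big](\xi)\,dy\,d\xi+O\big(i^{-3/2}\|f\|_\infty\big).
\]
The main part of the error comes from the jumps to the negative half-line, which have rate $O(\sqrt i)$. The drift, the terms $\psi^\pm$, the difference $a_{i+2}-a_i$ and the shift of $\chi$ in a downward ladder jump each contribute $O(2^{-i}\|f\|_\infty)$. The second differences in the bracket telescope over even and over odd $i$, so their alternating partial sums are bounded in $L^1$. Hence $|m(\A f)|\le C\|f\|_\infty$ for $f\in\Dom(\A)$, that is, $m\in\Dom(\A^*)$.
\end{proof}

\end{document}
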